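# Catalytic Gaussian thermal operations on any number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which multi-mode Gaussian states can be converted into one another by Gaussian thermal operations with a catalyst. Exact conditions were previously known for a single mode, and for the two blocks of the covariance matrix taken separately. We show that a catalyst acts as a passive linear filter, and solve three scenarios for systems and catalysts of any finite size. Strong (uncorrelated) catalysts never help. Catalysts with arbitrarily small correlations do help, by letting two different contractions act on the annihilation and creation operators. Weak (correlated) catalysts reach mixtures of such transformations, exactly in the relative interior and to arbitrary precision on the boundary. We obtain multi-mode laws coupling temperatures to asymmetries, and a linear programme for decouplable states. For general states the weak catalytic problem is NP-hard. We also show that non-Gaussian catalysts give no advantage on Gaussian inputs.

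## I. Introduction

A thermal machine that works in a cycle contains parts which return to their initial state. Resource theories call these parts catalysts, and the laws they obey depend on whether they may become correlated with the system [1–3]. For bosonic systems controlled by linear optics, the relevant free processes are the Gaussian thermal operations (GTOs) of Refs. [4, 5].

Catalytic GTOs were introduced by Yadin, Jee, Sparaciari, Adesso and Serafini [6]. They split the covariance matrix into a temperature block $M$ and an asymmetry block $A$, and solved the case of one system mode with one catalyst mode. For several modes they found exact conditions for transforming $M$ alone or $A$ alone. These are only necessary for transforming the state, since one operation must act on both blocks. They asked for a multi-mode version of their condition on the ratio of asymmetry to temperature, and about the power of non-Gaussian catalysts.

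More recently, Hu *et al.* [7] studied the larger class of Gaussian time-translation covariant operations. They found two monotones that survive correlated catalysis and settle the single-mode problem in that class. In finite dimensions, van Luijk, Werner and Wilming [8] showed that a catalyst is useless for thermal operations if it ends up uncorrelated with the system and bath together. A strong catalyst may become correlated with the bath, so that argument does not decide our problem.

In this paper we solve the joint problem for $M$ and $A$, for any number of system and catalyst modes, and answer both questions of Ref. [6]. We also find that the absence of embezzlement, proved there for each block separately, fails for the full covariance matrix.

Our tools come from linear systems theory. We use transfer functions and Willems' storage functions [9], and the elimination of a feedback loop familiar from linear quantum networks [10]. A similar elimination underlies the catalyst vectors of Ref. [11]. Our contribution is to connect these tools to catalytic state conversion and to derive the resulting classification.

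Section II fixes notation and Section III defines the catalysts. Section IV contains the characterisation, and Section V derives explicit conditions from it. Section VI treats displacements and non-Gaussian states. Physical implications are discussed in Section VII, and Section VIII concludes. Proofs are in the appendices.

## II. Preliminaries

### A. Gaussian thermal operations

GTOs do not couple normal modes of different frequencies [4]. As in Ref. [6], we therefore take all modes to have one frequency, with thermal occupation $\bar n\ge0$. Until Section VI, all states are Gaussian with zero first moments.

An $n$-mode state is described by

$$M_{ij}=\langle a_j^\dagger a_i\rangle-\bar n\,\delta_{ij},\qquad A_{ij}=\langle a_ia_j\rangle,\qquad 
\Gamma=\begin{pmatrix}M&A\\ \bar A&\bar M\end{pmatrix}. \tag{1}$$

Here $M$ is Hermitian, $A$ is symmetric, and a bar on a matrix denotes entrywise conjugation. The matrix $\Gamma$ is unitarily equivalent to $\sigma-(\bar n+\frac12)I$, where $\sigma$ is the covariance matrix. In particular, every $\Gamma\ge0$ of the form (1) is physical. Product states are described by direct sums.

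A GTO applies a passive unitary to the system and a thermal bath, and then discards the bath. Its action is [4, 6]

$$M\mapsto PMP^\dagger,\qquad A\mapsto PAP^T, \tag{2}$$

where $P$ is the system block of the unitary. The possible $P$ are exactly the contractions, $\|P\|\le1$. Writing $\hat X=X\oplus\bar X$ for any matrix $X$, Eq. (2) becomes $\Gamma\mapsto\hat P\Gamma\hat P^\dagger$. We use $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms.

### B. Pairs of contractions

For two $n\times n$ contractions, define

$$\Gamma_{P,Q}=(P\oplus\bar Q)\,\Gamma\,(P\oplus\bar Q)^\dagger=
\begin{pmatrix}PMP^\dagger&PAQ^T\\ (PAQ^T)^\dagger&\overline{QMQ^\dagger}\end{pmatrix}. \tag{3}$$

This need not have the form (1). Among the matrices $\Gamma'$ that do have that form, we single out three compact sets:

$$\mathcal G(\Gamma)=\{\Gamma_{P,P}\},\qquad
\mathcal S(\Gamma)=\{\Gamma':\Gamma'=\Gamma_{P,Q}\text{ for some }P,Q\},$$

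$$\mathcal W(\Gamma)=\operatorname{conv}\{\tfrac12(\Gamma_{P,Q}+\Gamma_{Q,P})\}. \tag{4}$$

The first is the set reachable without a catalyst. The third consists of the mixtures of states with

$$M'=\tfrac12(PMP^\dagger+QMQ^\dagger),\qquad A'=\tfrac12(PAQ^T+QAP^T). \tag{5}$$

If a mixture of matrices $\Gamma_{P,Q}$ has the form (1), then exchanging each $P$ with its $Q$ leaves it unchanged. Hence $\mathcal W(\Gamma)$ is also the set of all such mixtures of the form (1), and $\mathcal G\subseteq\mathcal S\subseteq\mathcal W$. Products of contractions are contractions, so $\Gamma'\in\mathcal W(\Gamma)$ implies $\mathcal W(\Gamma')\subseteq\mathcal W(\Gamma)$.

## III. Definitions of catalytic Gaussian thermal operations

Let the catalyst C have finitely many modes and state $\Gamma_C$. Let $V$ be the contraction describing a GTO on the system S together with C. For a target $\Gamma'$, define the error matrix

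$$E=\hat V(\Gamma\oplus\Gamma_C)\hat V^\dagger-\Gamma'\oplus\Gamma_C, \tag{6}$$

with blocks $E_{SS},E_{SC},E_{CS},E_{CC}$.

**Definition 1.** The transformation $\Gamma\to\Gamma'$ is

1. **strong catalytic** if $E=0$ for some $V,\Gamma_C$;
2. **$\delta$-strong catalytic** if $\|E\|_1\le\delta$ for some $V,\Gamma_C$, and **approximately strong catalytic** if this holds for every $\delta>0$;
3. **weak catalytic** if $E_{SS}=0$ and $E_{CC}=0$ for some $V,\Gamma_C$.

These are the notions of Ref. [6], with the error measured on the whole covariance matrix.

## IV. Multiple modes with catalyst: full characterisation

### A. Catalysts as filters

A **filter** is an $n\times n$ rational matrix function $T(z)$ with no poles in $|z|\le1$ and with $\|T(z)\|\le1$ on $|z|=1$. We write $\oint$ for the uniform average over the unit circle.

**Theorem 1.** *The transformation $\Gamma\to\Gamma'$ is weak catalytic if and only if*

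$$\Gamma'=\oint\Gamma_{T(z),T(\bar z)} \tag{7}$$

*for some filter $T$. If $T$ is a polynomial of degree $d$, then $nd$ catalyst modes suffice.*

See Appendix A for the proof. The filter is the transfer function of $V$, with the catalyst as its memory. The main step is the identity

$$\Gamma_{T(z),T(\bar z)}-\Gamma'=G(z)\,E\,G(z)^\dagger, \tag{8}$$

where $G(z)$ is an explicit matrix with $\oint G^\dagger G\le I$. The catalyst state enters only through $E$. All the necessary conditions in this section follow from Eq. (8).

### B. Strong catalysts

**Theorem 2.** *The transformation $\Gamma\to\Gamma'$ is strong catalytic if and only if $\Gamma'\in\mathcal G(\Gamma)$.*

Indeed, setting $E=0$ and $z=1$ in Eq. (8) gives $\Gamma'=\Gamma_{T(1),T(1)}$. The converse needs no catalyst. Thus any strong catalytic protocol can be replaced by the single GTO $T(1)$.

### C. Approximate transformations with strong catalysts

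**Theorem 3.**

1. *If $\Gamma\to\Gamma'$ is $\delta$-strong catalytic, then $\|\Gamma_{P,Q}-\Gamma'\|_1\le\delta$ for some contractions $P,Q$, whatever the size of the catalyst.*
2. *The transformation is approximately strong catalytic if and only if $\Gamma'\in\mathcal S(\Gamma)$, that is,*
$$M'=PMP^\dagger=QMQ^\dagger,\qquad A'=PAQ^T \tag{9}$$
*for some contractions $P,Q$. In that case, for each integer $N\ge2$ there is a catalyst of at most $4nN$ modes with $E_{CC}=0$, $\|\Gamma_C\|\le\|\Gamma\|$ and $\|E\|_1\le8\|\Gamma\|_2\sqrt{n/N}$.*
3. *For $n=3$ there are states with $\mathcal S(\Gamma)\ne\mathcal G(\Gamma)$.*

See Appendix C for the proof. Part 3 is a form of embezzlement: a target at a fixed distance from $\mathcal G(\Gamma)$ is reached with vanishing error. The catalyst is returned exactly, and its energy per mode is bounded.

The effect does not depend on measuring the error with covariance matrices. The trace distance between centred Gaussian states is at most a universal constant times $\max(\|\sigma\|,\|\sigma'\|)\,\|\sigma-\sigma'\|_1$ [12, Theorem 1]. The joint output therefore also approaches the product of target and catalyst in trace distance.

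### D. Weak catalysts

**Theorem 4.**

1. *If $\Gamma\to\Gamma'$ is weak catalytic, then $\Gamma'\in\mathcal W(\Gamma)$.*
2. *Let $\Gamma'\in\mathcal W(\Gamma)$, $N\ge2$ and $\ell=2n^2+n+1$. A weak catalyst of at most $2nN$ modes, returned exactly, produces a state $\Gamma_N$ with*
$$\|\Gamma_N-\Gamma'\|_1\le4\ell^2\,\|\Gamma\|_1\,\frac{2+\ln N}{N}.$$
3. *Every point of the relative interior of $\mathcal W(\Gamma)$ is reached exactly.*

See Appendix B for the proof. Thus $\mathcal W(\Gamma)$ is the closure of the weak catalytic set. Proposition 7 shows that the closure cannot be omitted.

For Hermitian $H$ and complex symmetric $K$, define

$$h_{H,K}(\Gamma)=\max_{\|P\|,\|Q\|\le1}\Big\{\tfrac12\operatorname{Tr}\big[H(PMP^\dagger+QMQ^\dagger)\big]+\operatorname{Re}\operatorname{Tr}\big[KPAQ^T\big]\Big\}.$$

This is the support function of $\mathcal W(\Gamma)$. Since $\Gamma'\in\mathcal W(\Gamma)$ is equivalent to $\mathcal W(\Gamma')\subseteq\mathcal W(\Gamma)$, these functions form a complete family of monotones. That is, $\Gamma'\in\mathcal W(\Gamma)$ if and only if $h_{H,K}(\Gamma')\le h_{H,K}(\Gamma)$ for all $H,K$.

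## V. Explicit conditions for weak catalysts

### A. Ratio laws

Let $\Gamma(t)$ be the matrix (1) with $A$ replaced by $tA$. Let $\boldsymbol\gamma^+(t)$ list its positive eigenvalues and $\boldsymbol\gamma^-(t)$ the moduli of its negative ones, in decreasing order and padded with zeros. We write $\boldsymbol x\prec_w\boldsymbol y$ if, for each $k$, the first $k$ entries of $\boldsymbol x$ sum to no more than those of $\boldsymbol y$.

**Proposition 5.** *If $\Gamma'\in\mathcal W(\Gamma)$, then $\boldsymbol\gamma'^{\pm}(t)\prec_w\boldsymbol\gamma^\pm(t)$ for all $t\ge0$.*

See Appendix D for the proof. The case $t=0$ and the limit $t\to\infty$ give the majorisation laws of Ref. [6] for temperatures and asymmetries. For one mode with $M=\mu\neq0$ and $|A|=\alpha>0$, the eigenvalues are $\mu\pm t\alpha$. The choice $t=|\mu|/\alpha$ then says that $\alpha/|\mu|$ cannot increase. Proposition 5 is therefore a multi-mode ratio condition of the kind sought in Ref. [6].

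The monotones of Ref. [7] satisfy $\mathrm{Sl}_\pm\le1/t$ exactly when $\Gamma(t)+(\bar n+\frac12\pm\frac12)I\ge0$. For GTOs, their monotonicity follows from the law for the most negative eigenvalue alone.

The new laws are strictly stronger. Take $M=M'=\operatorname{diag}(2,1)$, $A=\operatorname{diag}(0,1)$ and $A'=\operatorname{diag}(1,0)$. All the earlier conditions hold, but the largest eigenvalue of $\Gamma(1)$ would have to grow from 2 to 3.

### B. Decouplable states

A state is decouplable [6] if a passive unitary brings it to $M=\operatorname{diag}(\boldsymbol\mu)$ and $A=\operatorname{diag}(\boldsymbol\alpha)$ with $\alpha_i\ge0$. We keep each $\alpha_i$ paired with its $\mu_i$. A non-negative matrix is doubly substochastic if all its row and column sums are at most 1.

**Theorem 6.** *For decouplable states, $\Gamma'\in\mathcal W(\Gamma)$ if and only if there is a doubly substochastic $B$ with*

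$$\boldsymbol\mu'=B\boldsymbol\mu,\qquad\boldsymbol\alpha'\le B\boldsymbol\alpha\quad\text{entrywise}. \tag{10}$$

This is a linear programme. For $n=1$ it gives the triangular region of Ref. [6], now for catalysts of any size.

**Proposition 7.** *The transformation from $\boldsymbol\mu=(4,2,2)$, $\boldsymbol\alpha=(0,2,0)$ to $\boldsymbol\mu'=(2,3,3)$, $\boldsymbol\alpha'=(1,0,1)$ satisfies Eq. (10), but no finite weak catalyst performs it exactly.*

See Appendix D for both proofs.

## VI. Displaced states and non-Gaussian catalysts

For general states, a weak catalyst must have its full reduced state restored. A strong catalyst must also end in a product with the system. We assume nothing about the moments of the catalyst. For displaced states, $r_i=\langle a_i\rangle$ and $\Gamma$ denotes the centred moments.

**Theorem 8.**

1. *For a Gaussian input, any weak or strong catalyst can be replaced by a Gaussian one of the same type without changing the output.*
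2. *Strong catalysts, Gaussian or not, are useless for every input whose characteristic function is real-analytic near the origin.*
3. *A Gaussian state $(r',\Gamma')$ is a limit of weak catalytic outputs from the Gaussian state $(r,\Gamma)$ if and only if $\|r'\|\le\|r\|$ and $\Gamma'\in\mathcal W(\Gamma)$.*

See Appendix E for the proof. Part 2 covers displaced Gaussian states, Fock states and finite superpositions of coherent states.

## VII. Physical implications

| Catalyst | Necessary and sufficient condition |
|---|---|
| None, or strong | $\Gamma'=\Gamma_{P,P}$ |
| Approximately strong | $\Gamma'=\Gamma_{P,Q}$ |
| Weak, to arbitrary precision | $\Gamma'$ is a mixture of matrices $\Gamma_{P,Q}$ |

*Table I. Summary of the transformation laws.*

The second row is strictly larger than the first by Theorem 3. The third is strictly larger than the second already for one mode with $\mu,\alpha\ne0$. There Eq. (9) forces $|P|=|Q|$ and preserves $\alpha/|\mu|$, whereas Eq. (10) can lower it.

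### A. Why two contractions appear

A catalyst used repeatedly on fresh inputs behaves like a cavity driven by a pulse train. The matrix $M$ correlates each sideband of the train with itself, while $A$ correlates opposite sidebands, as in two-photon optics [13]. A device with memory can apply $P$ to one sideband and $Q$ to its partner. Each output pulse then carries the average (7).

An exactly strong catalyst forces the output spectrum to be flat everywhere. This includes the carrier $z=1$, where the two sidebands coincide and $P=Q$. An approximately strong catalyst may violate flatness in narrow windows around $z=\pm1$, which allows embezzlement.

### B. Comparison with randomness and with many copies

One might expect a weak catalyst to act as a source of randomness. One might also expect it to reproduce the single-copy marginals of any many-copy protocol, as it does in other theories [14, 15]. Both expectations fail.

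**Theorem 9.**

1. *For $n=3$, some weak catalytic outputs lie outside $\operatorname{conv}\mathcal G(\Gamma)$.*
2. *For $n=6$, there are $\Gamma$ and $\Gamma'\notin\mathcal W(\Gamma)$ such that a passive unitary on four copies of $\Gamma$ leaves every copy in the state $\Gamma'$.*
3. *Deciding whether $\Gamma'\in\mathcal W(\Gamma)$, for rational entries, is NP-hard under Turing reductions.*

See Appendix F for the proof. The first example is related to the Kaijser–Varopoulos polynomial [16], and the second adapts Tsirelson's use of anticommuting matrices [17]. By part 3, Theorem 6 has no efficiently checkable extension to all states unless $\mathrm P=\mathrm{NP}$.

## VIII. Conclusions

We have given necessary and sufficient conditions for strong, approximately strong and weak catalytic GTOs on multi-mode Gaussian states. The three scenarios are all different, and all are governed by the transfer function of the catalyst. Non-Gaussian catalysts that are returned exactly add nothing on Gaussian inputs.

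Theorem 1 determines which boundary points of $\mathcal W(\Gamma)$ are reached exactly, but a geometric description of them remains to be found. We have also not tried to optimise the catalyst sizes.

## Appendix A: Proof of Theorem 1 and Eq. (8)

**Removing idle modes.** Write $V$ in blocks $V_{ij}$, with index 1 for S and 2 for C. Suppose $V_{22}v=\lambda v$ with $|\lambda|=1$. Since $V$ is a contraction, $V_{12}v=0$, so $(0,v)$ is an eigenvector of $V$. An eigenvector of a contraction with a unimodular eigenvalue is also an eigenvector of its adjoint. These vectors therefore span a reducing subspace of $V$.

The corresponding catalyst modes are not coupled to any other mode of S or C, and we trace them out. This replaces $E$ by a compression of $E$, which preserves each condition of Definition 1. From now on, $V_{22}$ has spectral radius less than 1.

**The filter.** Set

$$T(z)=V_{11}+zV_{12}(I-zV_{22})^{-1}V_{21}=\sum_{k\ge0}T_kz^k. \tag{A1}$$

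For $|z|=1$ and any $u$, put $x=z(I-zV_{22})^{-1}V_{21}u$. Then $V(u,x)=(T(z)u,\bar zx)$. Since $V$ is a contraction, $\|T(z)u\|\le\|u\|$, so $T$ is a filter.

**The identity.** Define

$$D(z)=\sum_k\hat T_kz^k=T(z)\oplus\overline{T(\bar z)},\qquad F(z)=\hat V_{12}(I-z\hat V_{22})^{-1},$$

and let $G(z)$ be the block row $(I,\ zF(z))$. Direct multiplication gives $G\hat V=(D,\ F)$. For $|z|=1$, it follows that

$$GEG^\dagger=\big(D\Gamma D^\dagger+F\Gamma_CF^\dagger\big)-\big(\Gamma'+F\Gamma_CF^\dagger\big).$$

This is Eq. (8). Moreover $\oint zF=0$, so

$$\oint G^\dagger G=I\oplus\sum_{k\ge0}(\hat V_{22}^\dagger)^k\hat V_{12}^\dagger\hat V_{12}\hat V_{22}^k\le I. \tag{A2}$$

The inequality follows by telescoping, using $V_{12}^\dagger V_{12}\le I-V_{22}^\dagger V_{22}$.

**Necessity.** For a weak catalyst, $GEG^\dagger=zFE_{CS}+\text{h.c.}$, which averages to zero. This gives Eq. (7).

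**Sufficiency.** We first realise a given filter by a contraction, using the storage function of Ref. [9]. Take a minimal state-space realisation of $T$, with input $u_t$, state $x_t$ and output $y_t$. Its state matrix has spectral radius less than 1, and every state can be reached from zero. For a polynomial of degree $d$, take the state to be the last $d$ inputs instead.

Define

$$s(x)=\inf\sum_{t<0}\big(\|u_t\|^2-\|y_t\|^2\big),$$

where the infimum is over finitely supported past inputs that drive the state from zero to $x_0=x$. The sum is a Hermitian form in the inputs. It is non-negative by Parseval's identity, because $\|T\|\le1$ on the circle. Hence $s$ is a positive semidefinite Hermitian form.

Suppose that input $u$ in state $x$ gives output $y$ and next state $x_+$. Extending a past by one step shows that

$$\|y\|^2+s(x_+)\le\|u\|^2+s(x).$$

So $(u,x)\mapsto(y,x_+)$ descends to a contraction $V$ when states are taken modulo $\ker s$ and given the norm $\sqrt s$. Its transfer function is $T$, and $V_{22}$ has spectral radius less than 1. In the polynomial case there are at most $nd$ catalyst modes, and $V_{22}^d=0$.

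Now choose

$$\Gamma_C=\sum_{k\ge0}\hat V_{22}^k\hat V_{21}\,\Gamma\,\hat V_{21}^\dagger(\hat V_{22}^\dagger)^k. \tag{A3}$$

This is physical: it is the limit of the states obtained by starting C in the thermal state and applying $V$ repeatedly with fresh inputs. It satisfies $E_{CC}=0$. Also $\|\Gamma_C\|\le\|\Gamma\|$, because $\sum_kV_{22}^kV_{21}V_{21}^\dagger(V_{22}^\dagger)^k\le I$. The system output is $\sum_k\hat T_k\Gamma\hat T_k^\dagger=\oint D\Gamma D^\dagger$, as required. ∎

## Appendix B: Proof of Theorem 4

**Part 1.** The average (7) is unchanged under $z\to\bar z$. It is therefore an average of matrices $\frac12(\Gamma_{P,Q}+\Gamma_{Q,P})$, and lies in $\mathcal W(\Gamma)$.

**Part 2.** The matrices (1) form a real vector space of dimension $2n^2+n$. By Carathéodory's theorem,

$$\Gamma'=\sum_{j=1}^{\ell}\frac{w_j}{2}\big(\Gamma_{P_j,Q_j}+\Gamma_{Q_j,P_j}\big)$$

for some probability vector $w$. Divide the upper half circle into consecutive arcs of angles $\pi w_j$. Let $\Theta(z)$ equal $P_j$ on the $j$th arc and $Q_j$ on its mirror image. In terms of the Fourier coefficients $\Theta_k$ of this step function,

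$$\Gamma'=\oint\Gamma_{\Theta(z),\Theta(\bar z)}=\sum_{k\in\mathbb Z}\hat\Theta_k\Gamma\hat\Theta_k^\dagger.$$

There are at most $2\ell$ jumps, each of norm at most 2. Integration by parts gives $\|\Theta_k\|\le\ell/|k|$ for $k\neq0$.

Put $c_k=\max(0,1-|k|/N)$ and

$$T(z)=z^{N-1}\sum_kc_k\Theta_kz^k. \tag{B1}$$

The sum is the convolution of $\Theta$ with the Fejér kernel, which is a probability density. So $T$ is a polynomial filter of degree at most $2N-2$. By Theorem 1, it produces $\Gamma_N=\sum_kc_k^2\,\hat\Theta_k\Gamma\hat\Theta_k^\dagger$ with at most $2nN$ catalyst modes. The error satisfies

$$\|\Gamma'-\Gamma_N\|_1\le\ell^2\|\Gamma\|_1\Big(\sum_{0<|k|<N}\frac{2}{N|k|}+\sum_{|k|\ge N}\frac1{k^2}\Big)\le4\ell^2\|\Gamma\|_1\frac{2+\ln N}{N}.$$

**Part 3.** Choose a simplex $\Delta\subseteq\mathcal W(\Gamma)$, of the same dimension as $\mathcal W(\Gamma)$, with $\Gamma'$ in its relative interior. Decompose each vertex as above. Every $Y\in\Delta$ is then a mixture over one fixed finite list of pairs $(P_j,Q_j)$, with weights affine in $Y$.

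Let $\varphi_N(Y)$ be the output of the filter (B1) for these weights. The map $\varphi_N$ is continuous and takes values in $\mathcal W(\Gamma)$. By the estimate above, it converges uniformly to the identity on $\Delta$.

Take a closed ball about $\Gamma'$, in the affine hull of $\Delta$, that is contained in $\Delta$. For large $N$, the map $Y\mapsto\Gamma'+Y-\varphi_N(Y)$ sends this ball into itself. Brouwer's theorem gives a fixed point, at which $\varphi_N(Y)=\Gamma'$. ∎

## Appendix C: Proof of Theorem 3

**Part 1.** Splitting $E$ into positive and negative parts gives $\|GEG^\dagger\|_1\le\operatorname{Tr}[\,|E|\,G^\dagger G]$. By Eqs. (8) and (A2),

$$\oint\|\Gamma_{T(z),T(\bar z)}-\Gamma'\|_1\le\|E\|_1\le\delta.$$

The integrand is therefore at most $\delta$ at some $z$.

**Part 2.** Necessity follows from part 1 and compactness.

For sufficiency, let $\Gamma'=\Gamma_{P,Q}$, so that also $\Gamma'=\Gamma_{Q,P}$. Use the step function of Appendix B with the single pair $(P,Q)$. Then $\Gamma_{\Theta(z),\Theta(\bar z)}=\Gamma'$ almost everywhere, and $\|\Theta_k\|\le1/|k|$.

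Let $T$ be the filter (B1), set $d=2N-2$, and write

$$\Phi(z)=\Gamma_{T(z),T(\bar z)}=\sum_{|m|\le d}R_mz^m,\qquad R_m=\sum_l\hat T_{l+m}\Gamma\hat T_l^\dagger.$$

For contractions $X,Y$ we have $\|X\Gamma X^\dagger-Y\Gamma Y^\dagger\|_2\le2\|(X-Y)\Gamma\|_2$. Apply this with $X=\sum_kc_k\hat\Theta_kz^k$ and $Y=\Theta(z)\oplus\overline{\Theta(\bar z)}$. Parseval's identity gives

$$\oint\|\Phi-\Gamma'\|_2^2\le4\|\Gamma\|_2^2\sum_{k\ne0}\frac{(1-c_k)^2}{k^2}\le\frac{16\|\Gamma\|_2^2}{N}. \tag{C1}$$

Realise $T$ as in Appendix A, with $V_{22}^d=0$. Add to the catalyst a delay line of $d$ registers with $n$ modes each, numbered $0,\dots,d-1$. After applying $V$, permute the modes as follows. The system moves into register 0, each register moves up by one, and the old content of register $d-1$ becomes the system.

The combined operation is a GTO with at most $2nd\le4nN$ catalyst modes. Give the enlarged catalyst its stationary state (A3), so that $E_{CC}=0$ and $\|\Gamma_C\|\le\|\Gamma\|$.

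The joint output is a sum of independent contributions from the inputs supplied $k\ge0$ steps earlier. With $T_l=0$ for $l<0$, such an input has amplitude

- $T_{k-d}$ in the system;
- $T_{k-j}$ in register $j$;
- $V_{22}^kV_{21}$ in the filter's memory.

The first vanishes for $k<d$ and the last for $k\ge d$, so the system is uncorrelated with the memory. The system block of the output is $R_0$, and its correlation with register $j$ is $R_{d-j}$. Hence

$$\|E\|_2^2=\|R_0-\Gamma'\|_2^2+2\sum_{m=1}^d\|R_m\|_2^2=\oint\|\Phi-\Gamma'\|_2^2.$$

Since $E_{CC}=0$, the rank of $E$ is at most $4n$. So $\|E\|_1\le2\sqrt n\,\|E\|_2$, and Eq. (C1) gives the stated bound.

**Part 3.** Let $J$ be the $3\times3$ matrix of ones and $L=I+J$. Let $\Lambda$ be diagonal with distinct entries in $(0,1]$. Define

$$M=L^{-2},\quad A=L^{-1}\Lambda L^{-1},\qquad M'=\tfrac1{16}L^2,\quad A'=\tfrac1{16}L\Lambda L.$$

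Both $\Gamma$ and $\Gamma'$ are positive semidefinite, hence physical.

Let $\zeta=e^{2\pi i/3}$ and $Z=\operatorname{diag}(1,\zeta,\zeta^2)$. Then $P=LZL/4$ and $Q=\bar P$ satisfy Eq. (9). To see that they are contractions, use the orthonormal basis $f_k=Z^k(1,1,1)^T/\sqrt3$, in which $L=\operatorname{diag}(4,1,1)$. We find $Pf_0=f_1$, $Pf_1=f_2/4$ and $Pf_2=f_0$. Thus $\Gamma'\in\mathcal S(\Gamma)$.

Suppose a single matrix $X$ satisfies $XMX^\dagger=M'$ and $XAX^T=A'$. Then $U=4L^{-1}XL^{-1}$ is unitary and $U\Lambda U^T=\Lambda$. Multiplying this equation by its adjoint gives $U\Lambda^2U^\dagger=\Lambda^2$. So $U$ is diagonal, and its entries are $\pm1$. Consequently

$$|f_0^\dagger Xf_0|=\tfrac43|\operatorname{Tr}U|\ge\tfrac43.$$

Hence $X$ is not a contraction, and $\Gamma'\notin\mathcal G(\Gamma)$. ∎

## Appendix D: Proofs for Section V

**Proposition 5.** The sum of the $k$ largest positive eigenvalues of a Hermitian matrix $X$ equals

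$$\max\{\operatorname{Tr}[YX]:0\le Y\le I,\ \operatorname{Tr}Y\le k\}.$$

This is convex in $X$. It cannot increase under $X\mapsto DXD^\dagger$ for a contraction $D$, since $D^\dagger YD$ is feasible whenever $Y$ is. If $\Gamma'$ is a mixture of matrices $\Gamma_{P,Q}$, then $\Gamma'(t)$ is the same mixture of the $\Gamma(t)_{P,Q}$. Applying these facts to $\pm\Gamma(t)$ proves the claim. ∎

**Theorem 6.** Given a mixture of pairs as in Eq. (5), let $B_{ij}$ be the average of $\frac12(|P_{ij}|^2+|Q_{ij}|^2)$. This matrix is doubly substochastic. The diagonal of $M'$ gives $\boldsymbol\mu'=B\boldsymbol\mu$. The entry $\alpha_i'$ is the average of $\sum_jP_{ij}Q_{ij}\alpha_j$, which is at most $(B\boldsymbol\alpha)_i$.

Conversely, a doubly substochastic matrix is a mixture of partial permutation matrices [18, Chapter 2]. Taking $P=Q$ to be these matrices shows that the state $(B\boldsymbol\mu,B\boldsymbol\alpha)$ lies in $\mathcal W(\Gamma)$. An equal mixture of the phase shifts $\operatorname{diag}(e^{i\theta_i})$ and $\operatorname{diag}(e^{-i\theta_i})$ then multiplies the $i$th asymmetry by $\cos2\theta_i$ and fixes the temperatures. This reaches any $0\le\boldsymbol\alpha'\le B\boldsymbol\alpha$. ∎

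**Proposition 7.** Equation (10) holds with $B_0=(J-I)/2$, where $J$ is again the matrix of ones. Suppose a filter $T$ performs the transformation exactly. As above, Eq. (10) then holds with $B_{ij}=\oint|T_{ij}|^2$.

All $\mu_j$ are positive and $\sum_i\mu_i'=\sum_i\mu_i$, so every column of $B$ sums to 1. Hence $B$ is doubly stochastic and $T$ is unitary on the circle. The equality $\sum_i\alpha_i'=\sum_i\alpha_i$ now forces $\boldsymbol\alpha'=B\boldsymbol\alpha$.

Thus $B$ and $B_0$ agree on the linearly independent vectors $(1,1,1)$, $\boldsymbol\mu$ and $\boldsymbol\alpha$, so $B=B_0$. In particular the diagonal of $T$ vanishes. Orthogonality of the first two rows gives $T_{13}\overline{T_{23}}=0$ on the circle. This is impossible, because $T_{13}$ and $T_{23}$ are non-zero rational functions. ∎

## Appendix E: Proof of Theorem 8

For a state $\rho$, let $\chi(u)=\operatorname{Tr}[\rho\exp\sum_i(u_ia_i^\dagger-\bar u_ia_i)]$ be its characteristic function, and put

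$$f(u)=\chi(u)\,e^{(\bar n+1/2)\|u\|^2}.$$

This function is continuous, equals 1 at the origin, and is identically 1 for the thermal state. A GTO with contraction $V$ therefore acts by $f\mapsto f\circ V^\dagger$. We remove idle catalyst modes as in Appendix A.

**Part 1.** Restoration of the catalyst means $f_C(v)=f(V_{21}^\dagger v)\,f_C(V_{22}^\dagger v)$. Iterating, and using continuity at the origin, gives

$$f_C(v)=\prod_{k\ge0}f\big(V_{21}^\dagger(V_{22}^\dagger)^kv\big).$$

For a Gaussian input, each factor is the exponential of a polynomial of degree at most two. Their coefficients decay geometrically. So the remaining catalyst is Gaussian, and it is centred if the input is.

**Part 2.** For a strong catalyst,

$$f(V_{11}^\dagger u+V_{21}^\dagger v)\,f_C(V_{12}^\dagger u+V_{22}^\dagger v)=f'(u)\,f_C(v).$$

Choose $v=(I-V_{22}^\dagger)^{-1}V_{12}^\dagger u$. Both catalyst factors then equal $f_C(v)$, which is non-zero for small $u$. Hence $f'(u)=f(T(1)^\dagger u)$ near the origin.

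So the target and the output of the GTO $T(1)$ have characteristic functions that agree, and are analytic, near the origin. On each real line through the origin, these are characteristic functions of probability distributions. Analyticity at zero implies that such a distribution is determined by its moments [19]. The two states are therefore equal.

**Part 3.** Centred moments evolve independently of first moments, so $\Gamma'\in\mathcal W(\Gamma)$ is necessary. The stationary displacement of the catalyst is $(I-V_{22})^{-1}V_{21}r$. This gives $r'=T(1)r$, and hence $\|r'\|\le\|r\|$.

Conversely, choose a contraction $P_0$ with $P_0r=r'$. Redefine the step function $\Theta$ of Appendix B to equal $P_0$ on an arc of angle $\epsilon$ centred at $z=1$. Its Fejér means converge to $P_0$ at $z=1$, and to $\Theta$ in $L^2$. Letting $N\to\infty$ and then $\epsilon\to0$, the outputs converge to $(r',\Gamma')$. ∎

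## Appendix F: Proof of Theorem 9

Take $M=\operatorname{diag}(2n,2n-1,\dots,n+1)$ and let $A$ be the $n\times n$ matrix of ones. Consider targets with $M'=M$ and $|A'_{ij}|\le1$. All these states have $\Gamma\ge0$.

Suppose $M$ is a mixture of matrices $PMP^\dagger$ with $P$ contractive. Comparing traces shows that each $P$ is unitary. Strict convexity of $\|\cdot\|_2^2$ then gives $PMP^\dagger=M$, so each $P$ is diagonal. It follows that $\Gamma'\in\mathcal W(\Gamma)$ if and only if

$$A'\in\mathcal B_n:=\operatorname{conv}\{\tfrac12(pq^T+qp^T):|p_i|=|q_i|=1\}.$$

Likewise, $\Gamma'\in\operatorname{conv}\mathcal G(\Gamma)$ if and only if $A'$ is a mixture of matrices $pp^T$ with $|p_i|=1$.

**Part 1.** Let $p=(1,\zeta,\zeta^2)^T$ with $\zeta=e^{2\pi i/3}$. The matrix $A'=\operatorname{Re}(pp^\dagger)$ lies in $\mathcal B_3$, has unit diagonal, and its entries sum to 0. A mixture of matrices $qq^T$ with $|q_i|=1$ has unit diagonal only if all $q_i=\pm1$. Its entries then sum to at least 1. So $\Gamma'$ lies outside the compact set $\operatorname{conv}\mathcal G(\Gamma)$. By Theorem 4, some exact weak catalytic outputs do too.

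**Part 2.** Label the six modes $1,2,3,12,13,23$. Choose orthonormal quaternions $v_1,v_2,v_3$, and put $v_{ab}=(v_a+v_b)/\sqrt2$. To the four copies of mode $i$, apply the real orthogonal $4\times4$ matrix $O_i$ of left multiplication by $v_i$.

Every diagonal entry of $O_iO_j^T$ equals $\operatorname{Re}(v_i\bar v_j)$. Each copy therefore ends with $M'=M$ and $A'_{ij}=\operatorname{Re}(v_i\bar v_j)$.

Suppose $A'\in\mathcal B_6$. Its unit diagonal forces $q=\bar p$ in every term, so $A'$ is a mixture of positive semidefinite matrices $\operatorname{Re}(pp^\dagger)$. Each real null vector of $A'$ is a null vector of every term. Hence $\sqrt2\,p_{ab}=p_a+p_b$, which gives $\operatorname{Re}(p_a\bar p_b)=0$ for all three pairs. This requires three mutually orthogonal unit vectors in the plane, a contradiction.

**Part 3.** The set $\mathcal B_n$ contains $\frac12(pq^T+qp^T)$ whenever $|p_i|,|q_i|\le1$. Hence it contains every symmetric matrix with $\sum_{ij}|A'_{ij}|\le1$. In the Hilbert–Schmidt norm, it therefore lies between the balls of radii $1/n$ and $n$ about zero.

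An algorithm for $\Gamma'\in\mathcal W(\Gamma)$ decides membership in $\mathcal B_n$, since matrices with an entry of modulus above 1 can be rejected directly. For a convex body with known centre and inner and outer radii, membership queries allow linear functions to be maximised to any given precision in polynomial time [20, Section 4.3].

Apply this to $\operatorname{Re}\operatorname{Tr}[KA']$ with $K=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$, where $X$ is any square complex matrix. The maximum over $\mathcal B_n$ is

$$2\max_{|p_i|=|q_j|=1}\Big|\sum_{ij}X_{ij}p_iq_j\Big|.$$

This is the complex Grothendieck problem. It is NP-hard to approximate within some constant factor, even for positive semidefinite $X$ [21, Theorem 1.3]. ∎
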